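# Exact second-order asymptotics for classical and classical-quantum multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large class of finite two-sender multiple access channels, we determine up to $o(\sqrt n)$ all pairs $(\log M_1,\log M_2)$ achievable with blocklength $n$ and average error $\varepsilon\in(0,1)$. The class contains the binary adder channel and almost every classical or classical-quantum channel with a sufficiently large output space. The answer is a single-letter Gaussian formula, and the converse is new even for classical channels. For a second large class we prove the formula off the sum-rate face. Some restriction is necessary: the formula fails on the sum-rate face of a channel with binary inputs and output.

## 1. Introduction

### 1.1 Previous results

The capacity region of the memoryless multiple access channel (MAC) is due to Ahlswede and Liao [1], and to Winter [2] for quantum outputs. Kubo and Nagaoka [3] recently gave first-order formulas for arbitrary sequences of classical-quantum MACs. For one sender, the next term, of order $\sqrt n$, is also known [4, 5]. Finding it for two senders is a central open problem of finite-blocklength information theory. The best previous results are as follows.

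- **Inner bounds.** For classical channels, Scarlett, Martinez and Guillén i Fàbregas [7] obtained a Gaussian inner bound from constant-composition codes, improving on [6]. One-shot simultaneous decoders for quantum outputs are given in [3, 14, 15].
- **Outer bounds.** The strong converse of Dueck and Ahlswede [8] gives a remainder $O(\sqrt n\log n)$; see [9] for quantum outputs. Kosut [10] reduced the classical remainder to $O(\sqrt n)$, with a coefficient that in general does not match the inner bound.
- **One solved channel.** Tan recently settled the Gaussian MAC at its corner points [11] and, for $\varepsilon<1/2$, on its sum-rate face [12].

To my knowledge, the second-order term of the sum rate was unknown even for the binary adder channel, whose finite-blocklength behaviour was studied in [13].

### 1.2 The Gaussian region

A channel $W$ assigns a state $W_{xy}$ on $\mathbb C^d$ to each pair in a finite set $\mathcal X\times\mathcal Y$. Classical channels are those with diagonal states. An $(n,M_1,M_2,\varepsilon)$ code consists of two codebooks and a decoding POVM with average error at most $\varepsilon$ over $W^{\otimes n}$. Stochastic encoders do not help under this criterion. We fix $0<\varepsilon<1$ and use natural logarithms.

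The indices $j,k$ range over $\{1,2,0\}$. For $r\in\mathbb R^2$ put $r_0=r_1+r_2$. For input distributions $p,q$ write $W_{pq}=\sum p(x)q(y)W_{xy}$, identifying letters with point masses. Let $(X,Y)\sim p\times q$. Taking logarithms on supports, define

$$
\sigma_1=W_{py},\quad \sigma_2=W_{xq},\quad \sigma_0=W_{pq},\qquad L_j=\log W_{xy}-\log\sigma_j,
$$
$$
\iota_j(x,y)=\operatorname{Tr}W_{xy}L_j,\qquad v_{jk}(x,y)=\operatorname{Tr}W_{xy}L_jL_k-\iota_j\iota_k,
$$
$$
I_j=\mathbb E\iota_j,\qquad c_j=\iota_j-\mathbb E[\iota_j|X]-\mathbb E[\iota_j|Y]+I_j,\qquad V_{jk}=\operatorname{Re}\mathbb Ev_{jk}+\mathbb Ec_jc_k .
$$

With $Z$ the output, $I_1=I(X;Z|Y)$, $I_2=I(Y;Z|X)$, $I_0=I(XY;Z)$, and $I_1+I_2-I_0=I(X;Y|Z)\ge0$. Put $C_j=\max_{p,q}I_j$.

A *time-sharing law* $P$ is a finitely supported distribution on pairs $(p,q)$. Let $I(P)$ and $V(P)$ be the averages of $I$ and $V$. The capacity region is $\mathcal C=\bigcup_P\{R\ge0:R_j\le I_j(P)\ \forall j\}$. Define

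$$
\mathcal G_n(\varepsilon)=\bigcup_P\Big\{r\in\mathbb R^2:\ \Pr\big[nI_j(P)+\sqrt n\,G_j\ge r_j\ \ \forall j\big]\ge1-\varepsilon\Big\},\qquad G\sim N(0,V(P)).
$$

For classical channels this is the inner bound of [7].

### 1.3 New results

Call a function $h(x,y)$ *estimable* if $h(x,y)=\operatorname{Tr}W_{xy}H$ for some operator $H$.

The channel is **rigid** if there is a map $\tau:\mathcal Y\to\mathcal X$ such that $h(x,\tau(y))$ is estimable for every symmetric function $h$ on $\mathcal X^2$, and the same holds with the senders exchanged. There are two main families of examples.

- Channels whose states $W_{xy}$ are linearly independent are rigid, with $\tau$ constant. This is generic once the output alphabet size, or $d^2$ in the quantum case, is at least $|\mathcal X||\mathcal Y|$.
- The binary adder channel $Z=X+Y$ is rigid, with $\tau$ the identity. It stays rigid when followed by any classical or quantum noise that is injective as a linear map.

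The channel is **nondegenerate** if $W_{pq}$ is injective in $p$ for every $q$, and in $q$ for every $p$. All adder channels with finite integer alphabets are nondegenerate. By a dimension count, nondegeneracy is generic once the output alphabet size, or $d^2$, is at least $|\mathcal X|+|\mathcal Y|-1$.

**Theorem 1.**

(a) *For every channel and every sequence $r^{(n)}\in\mathcal G_n(\varepsilon)$, there are $(n,M_1,M_2,\varepsilon)$ codes with $\log M_i\ge r_i^{(n)}-o(\sqrt n)$ for $i=1,2$.*

(b) *If $W$ is rigid, every sequence of $(n,M_1,M_2,\varepsilon)$ codes satisfies*
$$(\log M_1,\log M_2)-o(\sqrt n)\,(1,1)\in\mathcal G_n(\varepsilon).$$

(c) *If $W$ is nondegenerate, the conclusion of (b) holds under either of these conditions:*

- $\limsup\frac1n\log M_1M_2<C_0$;
- $w_1\log M_1+w_2\log M_2\ge n\max_{R\in\mathcal C}w\cdot R-O(\sqrt n)$ *for some fixed $w_1,w_2\ge0$ with $w_1\ne w_2$.*

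Since the sequences are arbitrary, (a) and (b) describe the whole region uniformly. Part (c) covers the boundary off the sum-rate face, and also the corners of that face.

Let $M^*(n,\varepsilon)$ be the largest achievable $M_1M_2$, and let $\Phi$ be the standard normal distribution function.

**Corollary 2.** *Suppose $W$ is rigid and $I(X;Y|Z)>0$ at every maximizer of $I_0$. Then*
$$\log M^*(n,\varepsilon)=nC_0+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),$$
*where $V_\varepsilon$ is the minimum of $V_{00}$ over these maximizers if $\varepsilon<1/2$, and the maximum otherwise. For the binary adder channel,*
$$\log_2M^*(n,\varepsilon)=\tfrac32n+\tfrac12\sqrt n\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

**Theorem 3.** *Let the inputs be bits, and let the output equal $X$ or $Y$ with probability $1/2$ each. This channel is nondegenerate. The largest sum in $\mathcal G_n(\varepsilon)$ is $\frac n2+\frac12\sqrt n\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$ bits, but $\log_2M^*(n,\varepsilon)\ge\frac n2-o(\sqrt n)$. Hence for $\varepsilon<1/2$ the inner bound of [7] is not second-order optimal in general.*

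The correct formula on the sum-rate face of a non-rigid channel remains open. No converse is claimed for channels in neither class.

### 1.4 Method

The main difficulty is to prove that the interaction term $\sum_i c_j(X_i,Y_i)$ is asymptotically Gaussian inside an arbitrary good code. As in Tan's Gaussian argument [11], we combine closeness of the output to a product law [17] with a spectral splitting of the codebooks.

Two further tools are needed. The first is a hypercontractive form of wringing, building on [8, 10], after which almost all large product subcodes are equally reliable. The second recovers the two inputs separately from the sum-rate constraint alone. It uses unique factorization of quadratics and Cramér's decomposition theorem. Achievability combines Sen's tilting [14] with Li's test [16].

## 2. Preliminaries

Constants $C$ depend only on $W$ and $\varepsilon$, and $\tilde O$ hides powers of $\log n$. It suffices to prove Theorem 1 with $\eta\sqrt n$ in place of $o(\sqrt n)$, for each fixed $\eta>0$, along a subsequence of any given subsequence. We therefore pass to subsequences freely.

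### 2.1 Gaussian limits

Given sequences $P$ and $r$, we may assume
$$V(P)\to V,\qquad (r_j-nI_j(P))/\sqrt n\to z_j\in[-\infty,\infty].$$
Put $F(z)=\Pr[G_j\ge z_j\ \forall j]$ with $G\sim N(0,V)$. A scalar subtracted from a vector is subtracted from each coordinate.

- **(G1)** If $P$ witnesses $r\in\mathcal G_n(\varepsilon)$, then $F(z)\ge1-\varepsilon$, by the portmanteau theorem.
- **(G2)** If $F(z)\ge1-\varepsilon$, then $F(z-\eta)>1-\varepsilon$, because the support of $\min_j(G_j-z_j)$ is an interval. Consequently $r-2\eta\sqrt n\in\mathcal G_n(\varepsilon)$ for large $n$.
- **(G3)** The set $\{F\ge1-\varepsilon\}$ is closed. It is convex because Gaussian measures are log-concave.

### 2.2 Regularization

For any function $f$,
$$\mathbb E\operatorname{Tr}W_{XY}f(\sigma_j)=\mathbb E\operatorname{Tr}\sigma_jf(\sigma_j).\tag{1}$$
Both $\log(1+t)$ and $\log^2(1+t)$ are at most $t$. So replacing $\sigma_j$ by $\sigma_j+\eta\mathbb 1$ changes $I_j$ by at most $d\eta$. It changes $L_jW_{XY}^{1/2}$ by at most $\sqrt{d\eta}$ in root-mean-square Hilbert–Schmidt norm. Hence $I$, $V$, $\mathbb Ev_{jk}$ and $\operatorname{Var}\iota_j$ are continuous in $(p,q)$, being uniform limits of continuous functions.

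In Sections 2–6 we use $\sigma_j+n^{-2}\mathbb 1$ in place of $\sigma_j$ when forming $L_j,\iota_j,c_j,v_{jk}$, unless stated otherwise. This changes $nI$ and $V$ by $o(1)$ and makes $\|L_j\|\le C\log n$. By (1) and Jensen's inequality,
$$\mathbb E\iota_j^4\le C,\qquad \mathbb E|v_{jk}|^2\le C.\tag{2}$$

**Lemma 4.** *The numbers $\mathbb Ev_{10}$ and $\mathbb Ev_{20}$ are real. If $(I_1+I_2-I_0)(P)\to0$, the $P$-average of $\operatorname{Im}\mathbb Ev_{12}$ tends to $0$.*

*Proof.* The only term of $\mathbb Ev_{10}$ that is not plainly real is $\mathbb E\operatorname{Tr}W_{XY}\log\sigma_1\log\sigma_0$. Averaging over $X$ replaces $W_{XY}$ by $W_{pY}$, which commutes with $\sigma_1$. So this term is real too. The same argument applies to $v_{20}$.

If $I(X;Y|Z)=0$, the structure theorem for equality in strong subadditivity [19] gives $W_{xy}=\bigoplus_aA_{x,a}\otimes B_{y,a}$ on the supports of $p$ and $q$. Without regularization we then have $(L_1+L_2-L_0)W_{xy}=0$, so $\mathbb Ev_{12}=\mathbb Ev_{10}-\mathbb Ev_{11}$ is real. Continuity and compactness finish the proof. ∎

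### 2.3 Log-likelihood operators

Fix pairs $(p_i,q_i)$ for $i\le n$. A subscript $i$ marks a quantity built from the $i$th pair. For codewords $x,y$ put
$$\rho=\bigotimes_iW_{x_iy_i},\qquad \sigma_j=\bigotimes_i\sigma_{j,i},\qquad S_j=\sum_i\iota_{j,i}(x_i,y_i).$$

On the Hilbert–Schmidt space of operators from $\operatorname{supp}\rho$ to the output space, define
$$\xi=\rho^{1/2},\qquad K_jA=A\log\rho-(\log\sigma_j)A.$$
Then $K_j$ is self-adjoint and $e^{-K_j}A=\sigma_jA\rho^{-1}$. In the product vector $\xi$, it is distributed as a sum of $n$ independent variables bounded by $C\log n$. The mean is $S_j$ and the variance is $\sum_iv_{jj,i}(x_i,y_i)$.

If $0\le\Lambda\le\mathbb 1$ and $\phi=\Lambda\xi$, then
$$\|\phi\|^2\le\langle\xi,\phi\rangle=\operatorname{Tr}\rho\Lambda,\qquad \|1[K_j<\lambda]\phi\|^2\le e^\lambda\langle\phi,e^{-K_j}\phi\rangle\le e^\lambda\operatorname{Tr}\sigma_j\Lambda.\tag{3}$$
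For random codewords we use the direct sum of these spaces, with the averaged inner product.

**Lemma 5.** *Let the codeword pair be random, and let $j,k$ range over a subset of $\{1,2,0\}$. Suppose that, for some numbers $b_j$,*
$$(S-b)/\sqrt n\Rightarrow N(0,V'),\qquad \tfrac1n\textstyle\sum_iv_{jk,i}(X_i,Y_i)\to V''_{jk}\ \text{ in probability}.$$
*Let $\Pi_j=1[K_j\ge\lambda_j]$, where $(\lambda_j-b_j)/\sqrt n\to z_j\in[-\infty,\infty)\setminus\{0\}$. Assume $V''_{jk}$ is real whenever $z_j$ and $z_k$ are finite. Then, for every word $j_1,\dots,j_l$,*
$$\langle\xi,\Pi_{j_1}\cdots\Pi_{j_l}\xi\rangle\to\Pr[G_{j_a}\ge z_{j_a}\ \forall a],\qquad G\sim N(0,V'+\operatorname{Re}V'').$$

*Proof.* Put $A_j=(K_j-b_j)/\sqrt n$. If $z_j=-\infty$, divide by $|\lambda_j-b_j|$ instead. This replaces $G_j$ by $0$ and $z_j$ by $-1$, and makes row and column $j$ of $V''$ vanish. So we may assume $V''$ is real.

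For fixed codewords, $\langle\xi,\prod_ae^{\mathrm it_a(K_{j_a}-S_{j_a})/\sqrt n}\xi\rangle$ is the product over $i$ of
$$1-\frac1{2n}\sum_at_a^2v_{j_aj_a,i}-\frac1n\sum_{a<a'}t_at_{a'}v_{j_aj_{a'},i}+\tilde O(n^{-3/2}).$$
Averaging over codewords gives
$$\Big\langle\xi,\prod_af_a(A_{j_a})\xi\Big\rangle\to\mathbb E\prod_af_a(G_{j_a})$$
for imaginary exponentials $f_a$. Fourier inversion extends this to $f_a\in C_c^\infty+\mathbb C$.

Now replace the indicators by such functions with values in $[0,1]$, working from right to left. Each replacement costs at most $\|g(A_j)\Theta\xi\|$. Here $\Theta$ is the product of the factors already replaced, and $g\in C_c^\infty+\mathbb C$ dominates the approximation error. The square of this cost has limit at most $\mathbb Eg(G_j)^2$. That can be made arbitrarily small, since $G_j$ has no atom at $z_j$. ∎

### 2.4 Quoted results

- **Second-order Fano inequality** [18]. Suppose a POVM identifies each of $M$ product states on $(\mathbb C^d)^{\otimes n}$ with probability at least $s$. Then the Holevo information $\chi$ of the uniform ensemble satisfies $\log M\le\chi+2\sqrt{nd\log(1/s)}+\log(1/s)$.
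- **Marton's coupling** [21]. Any law $R$ can be coupled to an $n$-fold product law $Q$ with expected Hamming distance at most $\sqrt{nD(R\|Q)/2}$.
- **Cramér's theorem.** If a sum of two independent variables is Gaussian, both are Gaussian, possibly degenerate.

## 3. Achievability: proof of Theorem 1(a)

Let $P$ witness $r\in\mathcal G_n(\varepsilon)$. Fix $\eta>0$ different from every $z_j$. By (G1) and (G2), no $z_j$ equals $+\infty$, and $F^*:=F(z-\eta)>1-\varepsilon$. By Carathéodory's theorem and rounding, choose pairs $(p_i,q_i)$ whose values of $I$ and $V$ sum to $nI(P)+O(1)$ and $nV(P)+O(1)$.

**Codewords.** Under $\prod p_i\times\prod q_i$ we have
$$S-\mathbb ES=A(X)+A'(Y)+\sum_ic_i(X_i,Y_i),$$
where $A$ and $A'$ are the centred conditional means. The three vectors are uncorrelated. By (2) and Lyapunov's theorem, after division by $\sqrt n$ they converge to independent Gaussians.

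Condition $X$ on $|A|\le\eta_n\sqrt n$ and $Y$ on $|A'|\le\eta_n\sqrt n$. If $\eta_n\to0$ slowly enough, both events have probability at least $1/\log n$, and the limit law of the third vector is unchanged. We draw codewords from these conditioned laws. The law of large numbers for $\sum_iv_{jk,i}$ survives the conditioning, by Chebyshev's inequality.

If $z_1$ and $z_2$ are finite, then $(I_1+I_2-I_0)(P)\to0$. So Lemmas 4 and 5 apply to $\Pi_j=1[K_j\ge r_j-\eta\sqrt n]$. With $\phi=\Pi_1\Pi_2\Pi_0\xi$ and $\phi_j=\Pi_j\phi$, they give
$$\langle\xi,\phi\rangle\to F^*,\qquad\|\phi\|^2\to F^*,\qquad\|\phi_j-\phi\|\to0.\tag{4}$$

**Tilting.** Let $M_i=\lceil e^{r_i-2\eta\sqrt n}\rceil$ and fix a small $\theta>0$. Give each codeword of the first sender an independent uniform label $\ell\in[N]$, and each codeword of the second a label $\ell'\in[N]$. With orthonormal auxiliary vectors $e,f_\ell,g_{\ell'}$, put
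$$w=\frac{e+\theta f_\ell+\theta g_{\ell'}}{\sqrt{1+2\theta^2}},\qquad w_1=e+\theta g_{\ell'},\quad w_2=e+\theta f_\ell,\quad w_0=e.$$
We design a decoder for the states $\hat\rho=\rho\otimes ww^*$. Applying it to $\rho\otimes ee^*$ changes the error by at most $C\theta$.

Let $\hat\rho_1,\hat\rho_2,\hat\rho_0$ be the averages of $\hat\rho$ over the codeword and label of the first sender, the second sender, and both. Then
$$\hat\rho_j\le3(\log n)^2\,\sigma_j\otimes(w_jw_j^*+N^{-1}\mathbb 1).$$
Define
$$\Omega=\sum_je^{r_j-2\eta\sqrt n}\sigma_j\otimes(w_jw_j^*+N^{-1}\mathbb 1),\qquad\hat\xi=\xi\otimes w,$$
$$\hat\phi=\phi_0\otimes e+\theta^{-1}(\phi_1-\phi_0)\otimes g_{\ell'}+\theta^{-1}(\phi_2-\phi_0)\otimes f_\ell.$$
Contracting $\hat\phi$ with $w_j$ gives $\phi_j$. So for $N$ large enough, depending on $n$ and $\theta$,
$$\langle\hat\phi,\Omega\hat\phi\rho^{-1}\rangle\le4e^{-\eta\sqrt n}.$$

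Let $\Pi$ be the spectral projection of $A\mapsto\Omega A\rho^{-1}$ onto $[0,1/n]$. Then $\|(1-\Pi)\hat\phi\|\to0$. By (4), $\|\hat\phi\|^2\to F^*$ and $\langle\hat\xi,\hat\phi\rangle\to F^*/\sqrt{1+2\theta^2}$. Cauchy–Schwarz gives
$$\liminf\|\Pi\hat\xi\|^2\ge F^*/(1+2\theta^2).$$

**The test** (following [16]). Fix the codewords and labels. List the nonzero eigenvalues $\lambda_a$ of $\hat\rho$ in increasing order, with eigenvectors $\psi_a$, and put $Q_a=1[\Omega\le\lambda_a/n]$. Let $\Theta$ project onto the span of the vectors $Q_a\psi_a$.

The $a$th Gram–Schmidt vector lies in the range of $Q_a$, so $\operatorname{Tr}\Omega\Theta\le1/n$. Also $\|\Theta\psi_a\|\ge\|Q_a\psi_a\|$, so $\mathbb E\operatorname{Tr}\hat\rho\Theta\ge\|\Pi\hat\xi\|^2$.

Decode with the square-root measurement of these tests. By the Hayashi–Nagaoka inequality [20], applied as in [3, Section 7], the mean error is at most
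$$(1+c)(1-\mathbb E\operatorname{Tr}\hat\rho\Theta)+(2+c+c^{-1})\,\frac{3(\log n)^2}{n}$$
for every $c>0$. Take $c=n^{-1/2}$ and $\theta$ small. Then the error on the true channel is eventually below $\varepsilon$. ∎

## 4. The converse: wringing and first cases

This section holds for every channel. Write $m=(m_1,m_2)$ for the messages, $\Lambda_m$ for the decoder, $s(m)$ for the success probability, and $r_i=\log M_i$. A dimension bound gives $r_0=O(n)$. Let $\mathbf x\in\mathbb R^{[n]\times\mathcal X}$ and $\mathbf y\in\mathbb R^{[n]\times\mathcal Y}$ be the indicator vectors of the codewords.

### 4.1 Parameters and a first subcode

Suppose $(p,q)$ maximizes $I_1$. Then for every $y$ in the support of $q$, the distribution $p$ achieves the capacity $C_1$ of $x\mapsto W_{xy}$. The optimality conditions show that the unregularized $\iota_1$ equals $C_1$ almost surely. The same holds for $I_2$. By continuity,
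$$\zeta_n:=\sup\Big\{\int\sqrt{\operatorname{Var}\iota_j}\,dP:\ j\in\{1,2\},\ I_j(P)\ge C_j-\tfrac1{\log n}\Big\}\to0.$$
Choose $\delta=\delta_n$ and $L=L_n$ with
$$n^{-1/2}\ll\delta\le n^{-1/2}\log n,\qquad \delta\zeta_n\sqrt n\to0,\qquad\sqrt n\ll L\ll n\delta.$$

We first make an entropy-efficient decomposition, in the spirit of [22]. For uniform $m_1$, choose a function $T$ of $m_1$ maximizing $\mathbb E\|\mathbb E[\mathbf x|T]\|^2-L\,H(T)$. Then $H(T)\le n/L=o(\sqrt n)$. Do the same for $m_2$.

By Markov's inequality, some pair of classes of these partitions has relative sizes $e^{-o(\sqrt n)}$ and average success at least $1-\varepsilon-o(1)$. Replace the code by this subcode. This changes $r$ by $o(\sqrt n)$.

Splitting a fraction $w$ off a class cannot increase the objective. So the mean of $\mathbf x$ on any such fraction lies within $\sqrt{L\log(e/w)}$ of its mean on the class. For every unit vector $a$ and $t>0$, the uniform law on the subcode therefore satisfies
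$$\Pr[\langle a,\mathbf x-\mathbb E\mathbf x\rangle>t]\le e^{1-t^2/L}.\tag{5}$$
The same holds for $\mathbf y$.

### 4.2 Hypercontractive wringing

**Lemma 6.** *There is a law $\pi$ on message pairs, with marginals $\mu,\nu$, having these properties.*

- **(W1)** $\mu\le e^{C/\delta}/M_1$ *and* $\nu\le e^{C/\delta}/M_2$.
- **(W2)** $\pi(A_1\times A_2)\le(\mu(A_1)\nu(A_2))^{1-\delta}$ *for all sets $A_1,A_2$. Moreover* $|\operatorname{Cov}_\pi(f(m_1),g(m_2))|\le\delta\sqrt{\operatorname{Var}f\operatorname{Var}g}$ *for all real $f,g$.*
- **(W3)** *Outside a set of $\pi$-measure at most $2n^{-10}$,* $\ \pi(m)\le\frac{1+o(1)}{1-\varepsilon}\,s(m)\mu(m_1)\nu(m_2)$.

*Proof.* In this proof, unmarked expectations are uniform. Maximize $N=\mathbb E[s(m)u_1(m_1)u_2(m_2)]$ over $u_i\ge0$ with $\mathbb Eu_i^{1+\delta}=1$. Then $N\ge1-\varepsilon-o(1)$. The equality case of Hölder's inequality gives $\mathbb E[su_2|m_1]=Nu_1^\delta$, and symmetrically.

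Put $\pi=su_1u_2/(NM_1M_2)$. Its marginals are $\mu=u_1^{1+\delta}/M_1$ and $\nu=u_2^{1+\delta}/M_2$. Since $Nu_1^\delta\le\mathbb Eu_2\le1$, (W1) follows.

Maximality gives $\mathbb E_\pi fg\le\|f\|_{L^{1+\delta}(\mu)}\|g\|_{L^{1+\delta}(\nu)}$ for $f,g\ge0$. Indicators give the first part of (W2). Expanding to second order around $f=g=1$ gives the second.

Finally, $\pi/(\mu\nu)=s(u_1u_2)^{-\delta}/N$, and each event $\{u_i<n^{-10}\}$ has $\pi$-measure at most $n^{-10}$. This gives (W3). ∎

Call the pairs satisfying the bound in (W3) *regular*. From now on, $\mathbb P$ and $\mathbb E$ refer to $\mu\times\nu$. Let $p_i,q_i$ be the laws of $X_i,Y_i$, and let $P$ be the empirical distribution of these $n$ pairs. Define $V,z,F$ as in §2.1. By (G2), it suffices to prove $F(z)\ge1-\varepsilon$.

Applying (W2) to indicators of letters gives
$$|\mathbb E_\pi f(X_i,Y_i)-\mathbb Ef(X_i,Y_i)|\le C\delta\sqrt{\operatorname{Var}f(X_i,Y_i)}.\tag{6}$$
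Independence of the two messages gives
$$\operatorname{Var}\sum_if_i(X_i,Y_i)\le Cn\max_i\|f_i\|_\infty^2\big(\|\operatorname{Cov}\mathbf x\|+\|\operatorname{Cov}\mathbf y\|\big).\tag{7}$$
By (5) and (W1), both operator norms here are $O(L/\delta)=o(n)$.

### 4.3 Active constraints

The operator $\sigma_1$ does not depend on $m_1$, $\sigma_2$ does not depend on $m_2$, and $\sigma_0$ depends on neither. Also $\sum_m\Lambda_m\le\mathbb 1$ and $\operatorname{Tr}\sigma_j\le2$. So, as in [3, Appendix A],
$$\mathbb E_{\mu'\times\nu'}\operatorname{Tr}\sigma_j\Lambda_m\le e^{-r_j+o(\sqrt n)}\tag{8}$$
whenever $\mu'\le e^{o(\sqrt n)}/M_1$ and $\nu'\le e^{o(\sqrt n)}/M_2$.

Combine this with Markov's inequality, (W3) and (3). Outside a set of $\pi$-measure $O(n^{-10})$, each individual pair $m$ satisfies
$$s(m)\le\big\|1[K_j\ge r_j-o(\sqrt n)]\,\xi\big\|^2+n^{-10}.\tag{9}$$
By (W3), $\pi(s\le t)\le Ct+2n^{-10}$. Hoeffding's inequality in (9) then gives
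$$\pi(S_j<r_j-\sqrt n\log^2n)=O(n^{-10}).$$

By (W2), $\mathbb E_\pi[S_j|m_1]$ and $\mathbb E[S_j|m_1]$ differ by at most $C\delta n\log n$ in $L^2(\mu)$. Hence the negative part satisfies
$$\big\|(\mathbb E[S_j|m_1]-r_j)_-\big\|_2\le C\sqrt n\log^2n,\tag{10}$$
and likewise for $m_2$. In particular, the gaps $g_j=\mathbb ES_j-r_j$ satisfy $g_j\ge-C\sqrt n\log^2n$.

Let $J=\{j:g_j\le\sqrt n\log^6n\}$, and add $0$ to $J$ if it contains both $1$ and $2$. We may assume $J$ does not depend on $n$. Since $g_0\le g_1+g_2+o(1)$, we have $g_j=\tilde O(\sqrt n)$ for $j\in J$. For $j\notin J$ we have $z_j=-\infty$. If $J$ is empty, we are done.

Suppose $J=\{j\}$ and $I_j(P)\le C_j-1/\log n$. Mix into $P$ a maximizer of $I_j$, with weight $n^{-1/2}\log^5n$. All three gaps then become $\gg\sqrt n$, so $r\in\mathcal G_n(\varepsilon)$.

Up to symmetry, two cases remain: either $J=\{1\}$ and $I_1(P)>C_1-1/\log n$, or $0\in J$.

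### 4.4 The case $J=\{1\}$

By (6) and the choice of $\delta$, $\mathbb E_\pi S_1=\mathbb ES_1+o(\sqrt n)$. The contribution of $c_1$ to $V_{11}(P)$ tends to zero because $\zeta_n\to0$. Put $\bar v=\frac1n\sum_iv_{11,i}(X_i,Y_i)$. By (7) and a truncation justified by (2), $\bar v\to V_{11}$ in $\mathbb P$-probability, and hence in $\pi$-probability.

Put $\Xi=(S_1-r_1)/\sqrt n$. Chebyshev's inequality in (9), together with (W3), gives $\pi(\Xi<-t)\le C/t^2+O(n^{-10})$ for $t\ge1$. Since $|\Xi|=\tilde O(\sqrt n)$, the variables $\Xi_-$ are uniformly integrable.

Apply the central limit theorem in (9), and recall that $s$ is bounded away from zero in $\pi$-probability. For fixed $\eta\in(0,1)$ we obtain
$$\Xi\ge\sqrt{V_{11}}\,\Phi^{-1}((1-\eta)s)-\eta$$
on a set $\mathcal E$ of regular pairs with $\pi(\mathcal E)\to1$.

By (W3), $\mathbb E_\pi[1/s\mid\mathcal E]\le(1+o(1))/(1-\varepsilon)$. The function $u\mapsto\Phi^{-1}(1/u)$ is convex and decreasing, because its inverse $1/\Phi$ is. Apply Jensen's inequality and let $\eta\to0$:
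$$-z_1=\lim\mathbb E_\pi\Xi\ge\sqrt{V_{11}}\,\Phi^{-1}(1-\varepsilon).$$
This says $F(z)\ge1-\varepsilon$.

## 5. A central limit theorem inside the code

Now let $0\in J$ and let $W$ be rigid. This section completes the proof of Theorem 1(b).

### 5.1 The output is nearly a product

Measure each output with a fixed informationally complete POVM, and write $Z_i$ for the outcome. Every estimable $h$ has the form $h(x,y)=\mathbb E[\hat h(Z_i)|x,y]$. Fix a linear choice $h\mapsto\hat h$ that maps real functions to real functions and has $\hat1=1$.

Let $Q_i$ be the outcome law for $W_{p_iq_i}$, and let $Q=\prod_iQ_i$. We claim that
$$D(\pi_Z\|Q)=\tilde O(\sqrt n).\tag{11}$$
By data processing, and (6) for the unregularized $\iota_0$,
$$D(\pi_Z\|Q)\le nI_0(P)+Cn\delta-\chi(\pi),$$
where $\chi(\pi)$ is the Holevo information of the ensemble $\pi$.

Condition $\pi$ on the regular pairs with $s\ge n^{-10}$, an event of probability $1-O(n^{-10})$. The resulting law has atoms at most $e^{-r_0+o(\sqrt n)}$. It is therefore a mixture of uniform laws on sets of size at least $e^{r_0-o(\sqrt n)}$. The Fano inequality and concavity of $\chi$ give $\chi(\pi)\ge r_0-\tilde O(\sqrt n)$. Since $g_0=\tilde O(\sqrt n)$, (11) follows.

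### 5.2 Removing the large covariance directions

Let $\mathbf x'$ be the indicator vector of $(\tau(Y_i))_i$. By rigidity, $\mathbf x+\mathbf x'$ has a bounded, coordinatewise unbiased estimator $\hat{\mathbf z}(Z)$. Its mean is the same under $\pi$ and $Q$.

For any finite random variable $T$, we have $\mathbb E_\pi D(\pi_{Z|T}\|Q)\le D(\pi_Z\|Q)+H(T)$. Relative entropy to a product law is superadditive over coordinates. Pinsker's inequality therefore gives
$$\mathbb E_\pi\|\mathbb E_\pi[\hat{\mathbf z}|T]-\mathbb E_\pi\hat{\mathbf z}\|^2\le CH(T)+\tilde O(\sqrt n).$$
If $T$ is a function of $m_1$, the corresponding quantity for $\mathbf x'$ is at most $\delta^2n$, by (W2). Hence, for such $T$,
$$\mathbb E\|\mathbb E[\mathbf x|T]-\mathbb E\mathbf x\|^2\le CH(T)+\tilde O(\sqrt n).\tag{12}$$
The same holds for $\mathbf y$ and functions of $m_2$.

For a positive matrix $N$, let $\|N\|_\star$ be the sum of its $\lceil\sqrt n\rceil$ largest eigenvalues. In the bounds above, let $T$ record the top $\lceil\sqrt n\rceil$ principal components of the vector in question, rounded to integers. Then $H(T)=\tilde O(\sqrt n)$, and each of these components has conditional variance at most $1$. Therefore
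$$\|\operatorname{Cov}\mathbf x\|_\star,\ \ \|\operatorname{Cov}\mathbf y\|_\star,\ \ \|\operatorname{Cov}_\pi\hat{\mathbf z}\|_\star=\tilde O(\sqrt n).\tag{13}$$

From now on, $T$ records the top $\lceil n^{1/4}\rceil$ principal components of $\mathbf x$ and the three numbers $\mathbb E[S_j|m_1]$, all rounded to integers. Define $T'$ from $m_2$ in the same way. Each takes $\exp\tilde O(n^{1/4})$ values. Put
$$\bar{\mathbf x}=\mathbf x-\mathbb E[\mathbf x|T],\qquad\mathbf u=\mathbb E[\mathbf x|T]-\mathbb E\mathbf x,$$
and define $\bar{\mathbf y}$ and $\mathbf v$ likewise from $\mathbf y$ and $T'$. By (13), the unrecorded eigenvalues are $\tilde O(n^{1/4})$. Together with (12), this gives
$$\|\operatorname{Cov}\bar{\mathbf x}\|,\ \|\operatorname{Cov}\bar{\mathbf y}\|=\tilde O(n^{1/4}),\qquad\mathbb E\|\mathbf u\|^2,\ \mathbb E\|\mathbf v\|^2=\tilde O(\sqrt n).\tag{14}$$

Call a value of $T$ or $T'$ *heavy* if its probability is at least $n^{-10}$ divided by the number of values. The other values have total probability at most $n^{-10}$. A subscript $t$ denotes conditioning on $T=t$. Put $D_t=D(\pi_{Z|T=t}\|Q)$, so that $\mathbb ED_T=\tilde O(\sqrt n)$.

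For heavy $t$, (W2) gives $\pi_t(A_1\times A_2)\le\mu_t(A_1)\nu(A_2)+\tilde O(n^{-1/4})$. The matching lower bound follows because the complement of a rectangle is a disjoint union of two rectangles. So for bounded complex functions $f,g$,
$$\mathbb E_{\pi_t}[f(m_1)g(m_2)]=\mathbb E_tf\ \mathbb Eg+\tilde O(n^{-1/4}).\tag{15}$$

### 5.3 Separating the two senders

Let $\Sigma_t=\operatorname{Cov}_t\mathbf x$ and $\Sigma'=\operatorname{Cov}\mathbf x'$. Let $B$ and $B'$ be the block-diagonal covariances that $\mathbf x$ and $\mathbf x'$ would have under $\prod p_i$ and $\prod q_i$.

**Lemma 7.** *In trace norm, $\mathbb E\|\Sigma_T-B\|_1+\|\Sigma'-B'\|_1=\tilde O(n^{15/16})$.*

*Proof.* Fix a heavy $t$ and a set $A\subset[n]$. For $i\notin A$, consider the $\ell_1$ distance between the $\pi_t$-law of $(Z_A,Z_i)$ and the product of the $\pi_t$-law of $Z_A$ with $Q_i$. Let $e_i$ be this distance plus the error bound in (15). The chain rule, superadditivity and Pinsker's inequality give
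$$\frac1n\sum_{i\notin A}e_i\le\sqrt{2D_t/n}+\tilde O(n^{-1/4}).\tag{16}$$

Let $M$ be the restriction of $\mathbb 1+\Sigma_t+\Sigma'$ to the coordinates in $A$. Its trace is $O(n)$. Take a real vector $a$ supported on $A$ with $a^{\mathsf T}Ma\le1$, and let $\omega\in[0,1]$. By rigidity, each function
$$\varphi_l(x,y)=\exp\big(\mathrm i\omega[a_l(x)+a_l(\tau(y))]\big)$$
is estimable. Its estimator is $\hat\varphi_l=1+\mathrm i\omega\langle a_l,\hat{\mathbf z}_l\rangle+O(\|a_l\|^2)$, so $|\prod_l\hat\varphi_l|\le C$.

The outcomes are independent given the inputs. So for every bounded estimable $h$,
$$\mathbb E_{\pi_t}\big[e^{\mathrm i\omega\langle a,\mathbf x+\mathbf x'\rangle}h(X_i,Y_i)\big]=\mathbb E_{\pi_t}\big[e^{\mathrm i\omega\langle a,\mathbf x+\mathbf x'\rangle}\big]\,\mathbb Eh(X_i,Y_i)+O(e_i).\tag{17}$$

Let $f$ be the indicator of a letter, and put
$$\alpha(\omega)=\frac{\mathbb E_t[e^{\mathrm i\omega\langle a,\mathbf x\rangle}f(X_i)]}{\mathbb E_te^{\mathrm i\omega\langle a,\mathbf x\rangle}},\qquad\beta(\omega)=\frac{\mathbb E[e^{\mathrm i\omega\langle a,\mathbf x'\rangle}f(\tau(Y_i))]}{\mathbb Ee^{\mathrm i\omega\langle a,\mathbf x'\rangle}}.$$
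Both linear statistics have variance at most $1$. So both denominators have modulus at least $1/2$, and $\alpha,\beta$ and their first two derivatives are bounded.

Apply (17) to $h=f(x)+f(\tau(y))$ and to $h=f(x)f(\tau(y))$, and factorize using (15). With $\alpha^*=\mathbb Ef(X_i)$ and $\beta^*=\mathbb Ef(\tau(Y_i))$, this yields
$$\alpha+\beta=\alpha^*+\beta^*+O(e_i),\qquad\alpha\beta=\alpha^*\beta^*+O(e_i).$$
Thus $(\alpha-\alpha^*)(\alpha-\beta^*)=O(e_i)$. The continuous curve $\alpha$ stays in the union of two discs of radius $C\sqrt{e_i}$, so $|\alpha(\omega)-\alpha(0)|\le4C\sqrt{e_i}$. Taylor expansion with $\omega=\min(1,e_i^{1/4})$ gives
$$|\operatorname{Cov}_t(f(X_i),\langle a,\mathbf x\rangle)|=|\alpha'(0)|\le Ce_i^{1/4}.$$

Since $a$ was arbitrary, each row of $(\Sigma_t)_{A^cA}M^{-1/2}$ at coordinate $i$ has norm at most $Ce_i^{1/4}$. By Cauchy–Schwarz for the Hilbert–Schmidt norm,
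$$\|(\Sigma_t)_{A^cA}\|_1\le C\Big(n\sum_{i\notin A}e_i^{1/2}\Big)^{1/2}\le Cn\Big(\frac1n\sum_{i\notin A}e_i\Big)^{1/4}.$$
Using $\beta$ gives the same bound for $\Sigma'$.

The part of a matrix off the diagonal blocks is four times the average of its $(A^c,A)$ part over uniformly random $A$. Average over $A$ and $t$, and use (16). This bounds the off-diagonal parts by $\tilde O(n^{15/16})$.

The diagonal blocks of $\Sigma'$ agree with $B'$. Those of $\Sigma_t$ differ from $B$ by at most $C\sqrt n\|\mathbf u\|$ in trace norm, which has mean $\tilde O(n^{3/4})$. Values of $t$ that are not heavy contribute negligibly. ∎

For each $t$, couple $Z\sim\pi_{Z|T=t}$ to $Z'\sim Q$ by Marton's coupling. Put $U=\hat{\mathbf z}(Z)-\hat{\mathbf z}(Z')$ and
$$N_t=|\Sigma_t-B|+|\Sigma'-B'|+\mathbb E[UU^{\mathsf T}|T=t],$$
where the last expectation is over the coupling.

Since $\Sigma_t-B\succeq-\mathbb 1$, we have $|\Sigma_t-B|\preceq\Sigma_t+2\cdot\mathbb 1$, and similarly for $\Sigma'$. Also $\mathbb EUU^{\mathsf T}\preceq2\operatorname{Cov}_\pi\hat{\mathbf z}+C\mathbb 1$ and $\mathbb E\|U\|^2=\tilde O(n^{3/4})$. So Lemma 7 and (13) give
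$$\operatorname{Tr}\mathbb EN_T=\tilde O(n^{15/16}),\qquad\|\mathbb EN_T\|_\star=\tilde O(\sqrt n).\tag{18}$$

**Lemma 8.** *Let $t=t_n$ be heavy, with $D_t=o(n)$. Let $a=a_n$ be deterministic vectors with $\|a\|_\infty=O(1)$ and $a^{\mathsf T}N_ta=o(n)$. Then*
$$\mathbb E_t\,e^{\mathrm i\langle a,\bar{\mathbf x}\rangle/\sqrt n}=e^{-a^{\mathsf T}Ba/(2n)}+o(1).$$

*Proof.* We may assume $a^{\mathsf T}Ba/n\to\gamma$ and $a^{\mathsf T}B'a/n\to\gamma'$. Fix a real $\omega$, and define $\varphi_l$ as above with $a/\sqrt n$ in place of $a$. Then
$$\log\hat\varphi_l=\mathrm i\omega\langle a_l,\hat{\mathbf z}_l\rangle/\sqrt n+O(1/n).$$
So $\Psi(Z)=\prod_l\hat\varphi_l(Z_l)$ is bounded. With $d_H$ the Hamming distance,
$$|\Psi(Z)-\Psi(Z')|=O\big(|\langle a,U\rangle|/\sqrt n+d_H(Z,Z')/n\big),$$
which tends to $0$ in mean. Using (15),
$$\mathbb E_te^{\mathrm i\omega\langle a,\mathbf x\rangle/\sqrt n}\ \mathbb Ee^{\mathrm i\omega\langle a,\mathbf x'\rangle/\sqrt n}=\prod_l\mathbb E\varphi_l(X_l,Y_l)+o(1).$$

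Under $\mu_t\times\nu$, the variables $\langle a,\mathbf x\rangle/\sqrt n$ and $\langle a,\mathbf x'\rangle/\sqrt n$ are independent. The last display shows that their sum, suitably centred, converges to $N(0,\gamma+\gamma')$.

Their variances converge to $\gamma$ and $\gamma'$, because $a^{\mathsf T}N_ta=o(n)$. After centring they therefore have subsequential limits with mean zero and variances at most $\gamma$ and $\gamma'$. By Cramér's theorem these limits are Gaussian. Their variances sum to $\gamma+\gamma'$, so the first limit is $N(0,\gamma)$. ∎

### 5.4 Good cells

A *cell* is a value $(t,t')$ of $(T,T')$. Put $b_j=\mathbb E[S_j|T,T']$.

Let $\Gamma_j$ be the block-diagonal matrix with blocks $(c_{j,i}(x,y))_{x,y}$. It annihilates $\mathbb E\mathbf x$ on the left and $\mathbb E\mathbf y$ on the right. Hence
$$b_j-\mathbb ES_j=(\mathbb E[S_j|T]-\mathbb ES_j)+(\mathbb E[S_j|T']-\mathbb ES_j)+\langle\mathbf u,\Gamma_j\mathbf v\rangle,\tag{19}$$
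$$S_j-b_j=\langle\bar{\mathbf x},\Gamma_j\bar{\mathbf y}\rangle+\langle\mathbf u,\Gamma_j\bar{\mathbf y}\rangle+\langle\bar{\mathbf x},\Gamma_j\mathbf v\rangle+O(1).\tag{20}$$
The $O(1)$ term comes from the rounding of $\mathbb E[S_j|m_1]$ and $\mathbb E[S_j|m_2]$.

For $\kappa\in\mathbb N$, build $\Gamma_j^\kappa$ in the same way from $\iota_{j,i}1[|\iota_{j,i}|\le\kappa]$. Its entries are at most $4\kappa$ in modulus. By (2), each block of $\Gamma_j-\Gamma_j^\kappa$ has mean square at most $C/\kappa^2$ under $p_i\times q_i$. Let $\Gamma,\Gamma'$ range over the $O(\log n)$ distinct matrices $\Gamma_j^\kappa$ and $\Gamma_j-\Gamma_j^\kappa$, and write $\Gamma_{(i)}$ for the $i$th block.

If $t$ and $t'$ are heavy, let $\varrho(t,t')$ be the $\pi$-mass of the regular pairs in the cell, divided by $\mathbb P(t,t')$. Otherwise put $\varrho=0$.

Each of the following quantities has expectation $\tilde O(n^{15/16})$.

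1. $(S_j-b_j-\langle\bar{\mathbf x},\Gamma_j\bar{\mathbf y}\rangle)^2$. By (20) and (14), its mean is $\tilde O(n^{3/4})$.

2. $(\Gamma\bar{\mathbf y})^{\mathsf T}N_T\Gamma\bar{\mathbf y}$. By independence, its mean is $\operatorname{Tr}NN'$ with $N=\mathbb EN_T$ and $N'=\operatorname{Cov}(\Gamma\bar{\mathbf y})$. Pairing eigenvalues in decreasing order gives
$$\operatorname{Tr}NN'\le\|N\|_\star\|N'\|+n^{-1/2}\|N'\|_\star\operatorname{Tr}N.$$
Now use (13), (14) and (18).

3. $\big|(\Gamma\bar{\mathbf y})^{\mathsf T}B\,\Gamma'\bar{\mathbf y}-\sum_i\mathbb E[\Gamma_{(i)}(X_i,Y_i)\Gamma'_{(i)}(X_i,Y_i)]\big|$. Replacing $\bar{\mathbf y}$ by $\mathbf y$ costs $\tilde O(\sqrt n\|\mathbf v\|)$. The resulting form is a sum of functions of the single letters $Y_i$. It has the stated mean, and variance $\tilde O(n^{3/2})$ by (7) and (13).

4. $\big|\sum_i\big(v_{jk,i}(X_i,Y_i)-\mathbb Ev_{jk,i}\big)\big|$, again by (7) and (13).

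5. $D_T$ and $n|\varrho-1|$. For the latter, (W2) gives $\varrho\le1+\tilde O(n^{-1/4})$, while $\mathbb E\varrho\ge1-O(n^{-10})$.

Call a cell *good* if the conditional expectation of the sum of all these quantities is at most $n^{31/32}$. By Markov's inequality,
$$\mathbb P(\text{the cell is not good})=\tilde O(n^{-1/32}).\tag{21}$$
Good cells have $\varrho=1+o(1)$. So their coordinates are heavy, and by (W3) their conditional success probability is at least $1-\varepsilon-o(1)$.

Take any sequence of good cells, and fix $\theta\in\mathbb R^3$ and $\kappa$. Condition also on $m_2$, and apply Lemma 8 to $a=\sum_j\theta_j\Gamma_j^\kappa\bar{\mathbf y}$. Its hypotheses hold in probability by items 2 and 5, and item 3 identifies the variance. By items 2 and 3, the remainder $\langle\bar{\mathbf x},(\Gamma_j-\Gamma_j^\kappa)\bar{\mathbf y}\rangle$ has second moment at most $Cn/\kappa^2+o(n)$ in the cell.

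Let $\kappa\to\infty$ and use item 1. Conditionally on the cells, we obtain
$$(S-b)/\sqrt n\Rightarrow N(0,V'),\qquad V'_{jk}=\lim\frac1n\sum_i\mathbb Ec_{j,i}c_{k,i}.\tag{22}$$

### 5.5 Conclusion

Keep only the coordinates in $J$. If $1,2\in J$, then $(I_1+I_2-I_0)(P)\to0$. So by Lemma 4, item 4 and (22), Lemma 5 applies along every sequence of good cells, with total covariance $V$.

Work in the Hilbert space averaged over one such cell. Let $\phi=(\Lambda_m\xi)_m$, and let $\bar s=\langle\xi,\phi\rangle$ be the success probability of the cell. Take $\Pi_j=1[K_j\ge\lambda_j]$ with any $\lambda_j\le r_j-\eta\sqrt n$. By (3) and (8), $\|(1-\Pi_j)\phi\|\to0$. Therefore
$$\bar s\le\Big\|\prod_{j\in J}\Pi_j\,\xi\Big\|\,\|\phi\|+o(1)\le\Big\|\prod_{j\in J}\Pi_j\,\xi\Big\|\sqrt{\bar s}+o(1).$$

Since $\bar s\ge1-\varepsilon-o(1)$ and $\eta$ is arbitrary, Lemma 5 shows that every limit point $z'$ of $(r-b)/\sqrt n$ along good cells has $F(z')\ge1-\varepsilon$. By (G2) and compactness, for each fixed $\eta$ and all large $n$, every good cell satisfies
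$$F\big((r-b)/\sqrt n-\eta\big)\ge1-\varepsilon.$$
By convexity (G3), this remains true when $b$ is replaced by its average over the good cells.

It remains to compare this average with $\mathbb ES$. For $j\in J$, the variable $b_j-\mathbb ES_j$ has mean zero. Its negative part has $L^2$ norm $\tilde O(\sqrt n)$, by (19), (10), (14) and $g_j=\tilde O(\sqrt n)$. Cauchy–Schwarz and (21) give
$$\mathbb E[b_j\mid\text{good}]\le\mathbb ES_j+\tilde O(n^{1/2-1/64}).$$
Since $F$ is decreasing and $\eta$ is arbitrary, (G3) gives $F(z)\ge1-\varepsilon$. This proves Theorem 1(b). ∎

## 6. Nondegenerate channels: proof of Theorem 1(c)

First consider $J=\{0\}$. Under the first condition in (c), $I_0(P)=r_0/n+o(1)$ is bounded away from $C_0$, and §4.3 settles this case.

Under the second condition this case cannot occur. Say $w_1>w_2$. Since $(I_1(P),I_0(P)-I_1(P))\in\mathcal C$, we have $(w_1-w_2)g_1+w_2g_0\le O(\sqrt n)$. Together with $g_0\ge-C\sqrt n\log^2n$, this forces $1\in J$.

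By Section 4 and symmetry, we may therefore assume $0,1\in J$. Estimate (11) still holds, as it did not use rigidity.

Let $Q_i(\cdot|y)$ be the outcome law for $W_{p_iy}$. Apply the proof of (11) conditionally on $m_2$. On regular pairs $\pi(m_1|m_2)\le e^{-r_1+o(\sqrt n)}$, and $g_1=\tilde O(\sqrt n)$. This gives
$$\mathbb E\,D\Big(\pi_{Z|m_2}\,\Big\|\,\prod_iQ_i(\cdot|Y_i)\Big)=\tilde O(\sqrt n).\tag{23}$$

For each $y$, the states $W_{xy}$ are linearly independent. So every function $f(x)$ has an unbiased estimator $\hat f(Z_i,Y_i)$, chosen linearly as before. Its mean under $Q_i(\cdot|y)$ is $\mathbb Ef(X_i)$, whatever $y$ is.

Repeat Section 5 with $\mathbf x'=0$ and these estimators. Take the relative entropies, the distances $e_i$ and the couplings conditionally on $m_2$, with the reference law in (23). Estimate (12) for $\mathbf x$ follows as before, after Jensen's inequality removes the conditioning on $m_2$. In Lemma 7 we get $\alpha(\omega)=\alpha^*+O(e_i)$ directly. In Lemma 8 the second summand is absent.

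The only other use of rigidity was (12) for $\mathbf y$. Let $T'$ be any function of $m_2$, and let $q_i'$ be the law of $Y_i$ given $T'$. We compare the $\pi$-law of $Z_i$ given $T'$ with two laws, using the sum over $i$ of the mean squared $\ell_1$ distances.

- For $Q_i$, this sum is at most $2H(T')+\tilde O(\sqrt n)$, by (11).
- For the outcome law of $W_{p_iq_i'}$, it is $\tilde O(\sqrt n)$, by (23) and convexity.

Nondegeneracy and compactness give $\|q-q'\|\le C\|W_{pq}-W_{pq'}\|_1$, uniformly in $p$. This proves (12) for $\mathbf y$. Sections 5.4 and 5.5 then apply unchanged. ∎

## 7. Sum rates

**Proof of Corollary 2.** If $P$ witnesses $r\in\mathcal G_n(\varepsilon)$, then
$$r_0\le nI_0(P)+\sqrt{nV_{00}(P)}\,\Phi^{-1}(\varepsilon).$$
For the right side to be $nC_0-O(\sqrt n)$, the law $P$ must concentrate on the maximizers of $I_0$. Continuity and Theorem 1(b) give the upper bound.

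For the lower bound, take a maximizer attaining $V_\varepsilon$. Since $I_1+I_2>I_0$, we can write $C_0=R_1+R_2$ with $R_1<I_1$ and $R_2<I_2$. Near this point only the sum constraint matters, and Theorem 1(a) applies.

For the binary adder channel, the unique maximizer has uniform inputs. In bits, $I_1=I_2=1$, $\iota_0=1+1[x=y]$ and $v_{00}=0$. So $C_0=3/2$ and $V_{00}=1/4$. ∎

**Proof of Theorem 3.** Work in bits, with inputs $\pm1$. Since $W_{pq}=(p+q)/2$, the channel is nondegenerate. If $\Pr[Z=1]=\frac12+u$, then $\Pr[X\ne Y]\ge\frac12-2u^2$, with equality only when $p=q$. Hence
$$I_0=H(Z)-\Pr[X\ne Y]\le\tfrac12-\big(\tfrac2{\ln2}-2\big)u^2.$$
So the unique maximizer has uniform inputs. There $\iota_0=(1+xy)/2$ and $v_{00}=0$, which gives $C_0=1/2$ and $V_{00}=1/4$.

For inputs of full support, on one or several channel uses, we have $I(X;Y|Z)>0$. Indeed, given $Z_1=1$, the values $(1,-1)$ and $(-1,1)$ of $(X_1,Y_1)$ are possible but $(-1,-1)$ is not. The statement about $\mathcal G_n(\varepsilon)$ now follows as in the preceding proof.

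Next regard $W^{\otimes2}$ as a single channel. Take independent input pairs with uniform marginals and
$$\mathbb EX_1X_2=\lambda,\qquad\mathbb EY_1Y_2=-\lambda,\qquad0<\lambda<1.$$
Then $\mathbb EZ_1Z_2=(\lambda-\lambda)/4=0$, so the output is exactly uniform. Consequently $\iota_0=1+(x_1y_1+x_2y_2)/2$ and $v_{00}=0$. This gives
$$I_0=1,\qquad V_{00}=(1-\lambda^2)/2.$$
Theorem 1(a), applied to $\lfloor n/2\rfloor$ uses of $W^{\otimes2}$, yields
$$\log_2M^*(n,\varepsilon)\ge\tfrac n2+\tfrac12\sqrt{(1-\lambda^2)n}\ \Phi^{-1}(\varepsilon)-o(\sqrt n).$$
Letting $\lambda\to1$ completes the proof. ∎
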